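\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\renewcommand{\P}{\mathbb{P}}

\title{Short proofs for floodings of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy and Pal showed that a random labeling of a finely subdivided metric
graph, conditioned on having $M$ peaks, is close to a flooding of nearly
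maximal entropy. They also described the floodings of maximal entropy. We give
short proofs of both theorems. The two assertions of the limit theorem follow,
with better error bounds, from one counting estimate. The description of the
maximizers follows from one identity: the entropy of a flooding is a hook
integral minus a relative entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Take a finite graph whose edges have lengths, and subdivide the edges finely.
Number the resulting vertices at random, conditioned on having exactly $M$
local maxima, and uncover them from the highest number down. The uncovered
region spreads like water released from $M$ sources. Burdzy and Pal
\cite{BP17}, continuing their study of peaks in \cite{BP16}, called the
continuum version of this process a flooding and assigned it an entropy
$\beta$. Their main theorem \cite[Thm.~3.3]{BP17} says that the labeling is
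very likely to stay close to a flooding whose entropy is nearly maximal. Their
second principal result \cite[Thm.~4.6]{BP17} describes the maximizers: they
consist of $M$ disjoint trees until the last moment, their sources are
centroids, and their speeds are explicit. We reprove both results, as
Theorems \ref{limit} and \ref{structure}. The two proofs are independent of
each other and use no result of \cite{BP17}.

The original proof of the limit theorem, the only one we know of, discretizes
an optimal flooding. It therefore rests on a compactness argument and on a
lengthy proof that $\beta$ is continuous. Closeness of the labeling to its
flooding is shown separately, by conditioning and a law of large numbers. We
need none of these ingredients. Our count is uniform over floodings, so we may
simply take a supremum, and a short lemma adjusts the number of peaks to be
exactly $M$. The count also applies to every linear interpolation of the
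labeling at once. If the labeling strayed from its flooding, one additional
interpolation point would reveal a loss of entropy, and the count rules this
out.

In \cite{BP17} the description of the maximizers is obtained from the limit
theorem and a series of modifications of floodings. We observe instead that a
flooding cuts the graph into a forest, and that its entropy is an integral
depending only on the forest, minus a relative entropy. This identifies the
optimal speeds at once. The rest is found by adding a root, moving a root, or
moving a cut.

Several ideas are borrowed. Counting by multinomial coefficients is the method
of types \cite[Sec.~2.1]{DZ}, which \cite{BP17} also uses. Pinsker's inequality
is a classical route to conditional limit theorems \cite[Sec.~11.6]{CT}. Our
integral is the continuum form of the hook length formula for trees
\cite[Sec.~5.1.4, Ex.~20]{Kn}. For tree graphs it appears in
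\cite[Prop.~4.8]{BP17}, where it is deduced from the description of the
maximizers; we reverse that order. Moving a root is the continuum form of
\cite[(6.2)]{BP16}, and the gain of order $\delta|\log\delta|$ from moving a
cut is the mechanism behind \cite[Thm.~4.6(i)]{BP17}.

Section \ref{prel} collects the elementary facts that we need. Floodings are
defined and the limit theorem is proved in Section \ref{subdiv}. Section
\ref{flood} treats optimal floodings, and Section \ref{examples} gives two
examples.

\section{Preliminaries}\label{prel}

We fix an integer $M\geq1$ and a finite connected simple graph
$\calG=(\calV,\calE)$ with edge lengths $\ell(e)>0$, whose sum is $\zeta>0$.
The integer $n$ is large. Unless we say otherwise, constants implied by
$O(\cdot)$ depend only on $\calG$, $\ell$ and $M$. The symbol $\ominus$ denotes
symmetric difference, and $0\log0=0$.

\subsection{Labelings}

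A \emph{labeling} of a graph with $N$ vertices is a bijection $L$ from its
vertex set to $\{1,\dots,N\}$. A \emph{peak} is a vertex whose label exceeds
the labels of all its neighbors.

\begin{lemma}\label{promote}
Let $a_m$ be the number of labelings with exactly $m$ peaks of a graph with $N$
vertices and maximal degree $d$. If $m(d+1)<N$ then $a_m\leq Na_{m+1}$.
\end{lemma}

\begin{proof}
Given $L$ with $m$ peaks, choose a vertex $v$ that is neither a peak nor
adjacent to one. Give $v$ the label $N$, and lower by one all labels that
exceeded $L(v)$. Then $v$ becomes a peak and no other vertex changes its
status. The new labeling and the number $L(v)$ determine $L$.
\end{proof}

\subsection{Entropy and multinomial coefficients}

For probability vectors $z$ and $p$, let $H(z)=-\sum_j z_j\log z_j$ and
$H(z\mid p)=\sum_j z_j\log(z_j/p_j)$. Pinsker's inequality
\cite[Lemma 11.6.1]{CT} states that
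\begin{equation}\label{pinsker}
H(z\mid p)\geq \frac12\Big(\sum_j|z_j-p_j|\Big)^2 .
\end{equation}

Suppose that $z$ has $m=O(1)$ entries, $0\leq\Delta\leq\zeta$, and
$u_j=n\Delta z_j+O(1)$ are non-negative integers. Then
\begin{equation}\label{stirling}
\log\frac{(u_1+\dots+u_m)!}{u_1!\cdots u_m!}=n\Delta H(z)+O(\log n).
\end{equation}
Indeed, if $u=nx+O(1)$ with $0\leq x\leq\zeta$, Stirling's formula gives
\[
\log u!=\int_0^u\log r\,dr+O(\log n)=nx\log x+nx(\log n-1)+O(\log n),
\]
and the terms linear in $x$ cancel in \eqref{stirling}.

\section{Metric graphs and floodings}\label{subdiv}

\subsection{Metric graphs and subdivision graphs}

The metric graph $S$ is obtained by viewing each edge $e$ as an interval of
length $\ell(e)$. We write $\lambda$ for the length measure on $S$. Dividing
each $e$ into $\lceil n\ell(e)\rceil$ equal parts gives the subdivision graph
$\calG_n$, with vertex set $\calV_n\subset S$ and $N=|\calV_n|$. If $A\subset S$
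is a union of $O(1)$ intervals and points, then
\begin{equation}\label{grid}
|A\cap\calV_n|=n\lambda(A)+O(1).
\end{equation}
In particular $N=n\zeta+O(1)$. Let $\Omega_n$ be the set of labelings of
$\calG_n$ with exactly $M$ peaks, and let $\P^n_M$ be the uniform distribution
on $\Omega_n$.

\subsection{Floodings}

The following is \cite[Def.~3.1]{BP17}, put into words.

\begin{definition}\label{defflood}
A \emph{flooding} is an increasing family of closed sets $f(t)\subset S$,
$0\leq t\leq\zeta$, which starts from a finite non-empty set $f(0)$ of
\emph{sources} and grows in \emph{stages} $[t_{k-1},t_k]$, where
$0=t_0<t_1<\dots<t_\kappa=\zeta$. The points of $f(t)$ are \emph{wet} at time
$t$, and the others are \emph{dry}. At time $t_{k-1}$, each boundary point of
$f(t_{k-1})$ receives one \emph{arm} for each direction leading out of this
set. These $m_k$ arms move at constant speeds, which form a probability vector
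$z^k$, and they wet the points that they pass. The stage ends as soon as a
moving arm reaches a vertex of $\calG$ or runs into another arm.
\end{definition}

The \emph{entropy} of $f$ is
\[
\beta(f)=\sum_{k=1}^\kappa(t_k-t_{k-1})H(z^k).
\]
Let $\calF^{\leq M}$ be the family of floodings with at most $M$ sources, and
let $\beta^*$ be the supremum of $\beta$ over this family. Its members with
$\beta(f)=\beta^*$ are called \emph{optimal}.

The sources and the vertices of $\calG$ will be called \emph{nodes}. They
divide $S$ into at most $|\calE|+M$ open intervals, called \emph{gaps}. Water
enters a gap only through its ends, so the dry part of a gap is an interval,
and a stage ends exactly when one of these intervals vanishes. Hence there are
at most $|\calE|+M$ stages, each with at most $2(|\calE|+M)$ arms.

We will also allow stages to end earlier than Definition \ref{defflood}
prescribes. Let $\wh\calF\supset\calF^{\leq M}$ be the family of such
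\emph{generalized floodings} with at most $M$ sources and at most
$K=|\calV|+|\calE|+2M+1$ stages. Let $\wh\beta$ be the supremum of $\beta$ over
$\wh\calF$, so that $\beta^*\leq\wh\beta<\infty$.

\subsection{Floodings associated with labelings}

Fix $L\in\Omega_n$ and take its peaks as the sources. For $0\leq s\leq N-1$,
let $v_s$ be the vertex with label $N-s$, and let $C_s=\{v_0,\dots,v_s\}$. Let
$W_s\subset S$ consist of all peaks and all edges of $\calG_n$ with both
endpoints in $C_s$, and put $\tau_s=\lambda(W_s)$.

No gap contains a peak. The closure of a gap therefore consists of one or two
\emph{runs}, that is, paths which start at a node and along which the labels
decrease. The set $W_s$ is made of the peaks and of initial parts of runs. The
vertices of $\calG_n$ in $W_s$ are those of $C_s$ and the peaks, so
$n\tau_s=s+O(1)$ by \eqref{grid}.

Call $I\subset\{0,\dots,N-1\}$ \emph{admissible} if $|I|\leq K$ and $I$
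contains $N-1$ and every $s$ such that $v_s$ is a node. For consecutive
elements $s<s'$ of $I$, pass from $W_s$ to $W_{s'}$ during
$[\tau_s,\tau_{s'}]$ by advancing along each run at constant speed; stages of
duration zero are omitted. A run starting at $v_r$ can advance in this stage
only if $r<s'$. Since $r\in I$, we then have $r\leq s$, so $v_r$ is already
wet. We have thus defined a generalized flooding $f_{L,I}\in\wh\calF$.

The flooding associated with $L$ in \cite{BP17} is $f_L=f_{L,I(L)}$, where
$s\in I(L)$ if $v_s$ is a node or has the lowest label on some edge of $\calG$.
One may prefer to include in $I(L)$ all $s$ such that two runs meet at $v_s$.
This makes no difference below, since we use only that $I(L)$ is admissible and
$|I(L)|<K$.

\begin{theorem}\label{limit}
There exist $c$ and $n_1$, depending only on $\calG$, $\ell$ and $M$, such that
for all $n\geq n_1$ and $\eps>0$,
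\begin{align}
\P^n_M\big(\beta(f_L)\leq\beta^*-\eps\big)&\leq n^ce^{-n\eps},\label{first}\\
\P^n_M\Big(\sup_{0\leq t<\zeta}
\big|(\calV_n\cap f_L(t))\ominus C_{\lfloor Nt/\zeta\rfloor}\big|\geq\eps n\Big)
&\leq n^ce^{-n\eps^2/(2\zeta)}.\label{second}
\end{align}
\end{theorem}

Note that $C_{\lfloor Nt/\zeta\rfloor}$ is the set of vertices labeled
$N,N-1,\dots,\lceil N(1-t/\zeta)\rceil$. Theorem \ref{limit} therefore implies
\cite[Thm.~3.3]{BP17}, which asserts that, for fixed $\eps$ and large $n$, the
two probabilities are less than $\exp(-n\eps+2\log^2n)$ and $\eps$,
respectively.

\begin{proof}
\emph{Step 1}. We bound $|\Omega_n|$ from below. Let $g\in\wh\calF$. Assign
each vertex in $\calV_n\setminus g(0)$ to the stage and the arm that first wet
it, breaking ties in a fixed way. A \emph{schedule} of $g$ is an ordering of
$\calV_n\setminus g(0)$ that goes through the stages in turn and lists the
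vertices of each arm in the order in which the arm passes them. To choose a
schedule is to shuffle the arms' lists within each stage. By \eqref{grid} and
\eqref{stirling}, the number $A(g)$ of schedules satisfies
\begin{equation}\label{count}
\log A(g)=n\beta(g)+O(\log n),\qquad\text{uniformly in }g\in\wh\calF.
\end{equation}

Put the sources that belong to $\calV_n$ in front of a schedule, and label this
list $N,N-1,\dots,1$. The resulting labeling has at most $M$ peaks. To see
this, trace the water back from a vertex $v$ to a source, starting along the
arm to which $v$ is assigned. If this path meets another point of $\calV_n$,
the first such point is a neighbor of $v$ that is listed before $v$. Hence a
peak is either a source or an endpoint of an edge of $\calG_n$ with a source in
its interior. Peaks are never adjacent, so each source accounts for at most
one peak.

The graphs $\calG_n$ have bounded degrees, so Lemma \ref{promote} gives
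$A(g)\leq MN^{M-1}|\Omega_n|$. Taking the supremum over $g$ in \eqref{count},
we obtain
\begin{equation}\label{lower}
\log|\Omega_n|\geq n\wh\beta-O(\log n).
\end{equation}

\medskip
\emph{Step 2}. Let $g=f_{L,I}$ with $L\in\Omega_n$ and $I$ admissible. The
vertices wetted between $W_s$ and $W_{s'}$ are the non-peaks in
$C_{s'}\setminus C_s$, and labels decrease along each arm. Hence the non-peaks,
in decreasing order of their labels, form a schedule of $g$. This schedule and
the labels of the peaks determine $L$, so a given $g$ arises from at most
$N^MA(g)$ labelings. Only $n^{O(1)}$ different $g$ arise in this way, because
$g$ is specified by $O(1)$ points of $\calV_n$: the sources, and the initial
and final positions of the arms in each stage. We sum over those $g$ with
$\beta(g)\leq\wh\beta-\eta$ and use \eqref{count} and \eqref{lower}. This gives,
for every real $\eta$,
\begin{equation}\label{key}
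\P^n_M\big(\beta(f_{L,I})\leq\wh\beta-\eta\text{ for some admissible }I\big)
\leq n^{O(1)}e^{-n\eta}.
\end{equation}
Since $\beta^*\leq\wh\beta$, this proves \eqref{first}.

\medskip
\emph{Step 3}. We deduce \eqref{second} from \eqref{key}. Suppose that
$|(\calV_n\cap f_L(t))\ominus C_s|\geq\eps n$ for some $t<\zeta$ and
$s=\lfloor Nt/\zeta\rfloor$. Let
\[
g=f_{L,I(L)\cup\{s\}},\qquad \delta=\lambda\big(f_L(\tau_s)\ominus W_s\big).
\]
We have $\tau_s=t+O(1/n)$, so \eqref{grid} gives $\delta\geq\eps-O(1/n)$. Also
$\eps\leq N/n=O(1)$, and therefore $\delta^2\geq\eps^2-O(1/n)$.

If $\delta>0$ then $\tau_s$ lies strictly inside a stage of $f_L$, with speed
vector $z$, say. The flooding $g$ replaces this stage by two stages, with
durations $a,b$ and speed vectors $z',z''$. Index all three vectors by the
runs. Then $az'+bz''=(a+b)z$ and $\delta=a\sum_j|z'_j-z_j|$. By
\eqref{pinsker},
\begin{align*}
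\beta(f_L)-\beta(g)&=(a+b)H(z)-aH(z')-bH(z'')\\
&=aH(z'\mid z)+bH(z''\mid z)\geq\frac{\delta^2}{2a}\geq\frac{\delta^2}{2\zeta}.
\end{align*}
Thus $\beta(g)\leq\wh\beta-\delta^2/(2\zeta)$, and this is also true if
$\delta=0$. So the event in \eqref{second} is contained in the event in
\eqref{key} with $\eta=\eps^2/(2\zeta)-O(1/n)$. This proves \eqref{second}.
\end{proof}

\section{Properties of floodings}\label{flood}

\begin{definition}\label{defforest}
Let $P\subset S$, $1\leq|P|\leq M$, and define nodes and gaps with $P$ as the
set of sources. A \emph{forest} $F$ with \emph{roots} $P$ is specified as
follows.

(a) Each node outside $P$ chooses an adjacent gap as its \emph{inlet}, in such
a way that repeatedly crossing inlets leads from every node to $P$.

(b) Each gap that is not an inlet is \emph{cut} at one point of its closure. A
cut at an endpoint detaches the gap from that node.
\end{definition}

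The cuts turn $S$ into $|P|$ disjoint metric trees, each containing one root.
We direct them away from the roots, and call the points where no continuation
is possible \emph{leaves}. The \emph{hook} $h(x)$ is the total length of the
part of $F$ downstream from $x$. Let
\[
\Phi(F)=\zeta\log\zeta-\zeta-\int_S\log h\,d\lambda .
\]

We say that $f\in\wh\calF$ \emph{follows} $F$ if $f(0)=P$, water moves only
downstream, and each node outside $P$ is first reached through its inlet. In
this case let $h_j(t)$ be the length \emph{ahead of} arm $j$ at time $t$, that
is, the length of the downstream branch of $F$ into which the arm points. It
is zero if the arm stands at a cut and points across it. These branches
partition the dry set, up to finitely many points. Hence
\[
p_j(t)=\frac{h_j(t)}{\zeta-t}
\]
defines a probability vector $p(t)$. We write $z(t)=z^k$ for
$t\in(t_{k-1},t_k)$.

\begin{proposition}\label{hook}
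(i) Every $f\in\wh\calF$ follows some forest. If $f$ follows $F$ then
\begin{equation}\label{identity}
\beta(f)=\Phi(F)-\int_0^\zeta H\big(z(t)\mid p(t)\big)\,dt .
\end{equation}

(ii) Every forest is followed by some $f\in\calF^{\leq M}$ with $z=p$.

(iii) We have $\beta^*=\wh\beta=\max_F\Phi(F)$. A flooding that follows $F$ is
optimal if and only if $F$ maximizes $\Phi$ and $z=p$.
\end{proposition}

\begin{proof}
(i) As the inlet of a node, take a gap through which water first reaches it.
The other end of this gap became wet strictly earlier, so condition (a) holds.
Cut each remaining gap at the point that separates the parts flooded from its
two ends. Then $f$ follows the resulting forest.

Arm $j$ covers length at rate $z_j(t)$, at a point whose hook is $h_j(t)$.
Therefore
\[
\int_S\log h\,d\lambda=\int_0^\zeta\sum_jz_j(t)\log h_j(t)\,dt
=\int_0^\zeta\sum_jz_j(t)\log p_j(t)\,dt+\int_0^\zeta\log(\zeta-t)\,dt .
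\]
The last integral equals $\zeta\log\zeta-\zeta$, so
$\Phi(F)=-\int_0^\zeta\sum_jz_j\log p_j\,dt$. This is \eqref{identity}.

(ii) Start from the roots, and choose $z^k=p(t_{k-1})$ at the beginning of each
stage. While the stage lasts,
\begin{equation}\label{linear}
h_j(t)=h_j(t_{k-1})-z^k_j(t-t_{k-1})=z^k_j(\zeta-t).
\end{equation}
So $z=p$ throughout the stage, and no moving arm reaches a leaf before time
$\zeta$. In particular no arm crosses a cut, and the flooding follows $F$.

(iii) In view of (i), (ii) and \eqref{pinsker}, it remains only to show that
$\Phi$ attains its supremum. Choose a maximizing sequence of forests with a
common combinatorial type, along which the positions of the roots and cuts
converge. The integral of $\log h$ is a finite sum of terms
$\int_a^b\log r\,dr$, with $a$ and $b$ continuous in these positions, so it
passes to the limit. Some nodes may merge in the limit. Each merged group
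contains a root, because the vertices of $\calG$ do not move. Declare each such
group to be a single root, and detach the inlets that end there. No hook
increases, so the resulting forest maximizes $\Phi$.
\end{proof}

A point of a metric tree is a \emph{centroid} if no branch at that point
contains more than half of the total length. The next theorem is
\cite[Thm.~4.6]{BP17}.

\begin{theorem}\label{structure}
Let $f$ be an optimal flooding, let $F$ be a forest that it follows, and let
$t<\zeta$.

(i) The number of arms $m_k$ is non-decreasing in $k$.

(ii) All speeds $z^k_j$ are positive. In particular no arm is dormant, that is,
at rest in one stage and moving in the next.

(iii) No vertex of degree $1$ belongs to $f(t)$.

(iv) The set $f(t)$ has exactly $M$ connected components.

(v) There are no loops in $f(t)$.

(vi) Each source is the centroid of its component of $f(t)$.

(vii) If $t\in(t_{k-1},t_k)$ then $z^k_j=h_j(t)/(\zeta-t)$. Thus the speeds of
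any two arms, from the same source or from different sources, are in the ratio
of the lengths ahead of them.
\end{theorem}

\begin{proof}
By Proposition \ref{hook}, $z=p$ and $F$ minimizes $J=\int_S\log h\,d\lambda$.
This gives (vii). It also gives \eqref{linear}, so no moving arm reaches a leaf
before time $\zeta$.

\medskip
\emph{Step 1}. We establish three properties of $F$.

(A) \emph{There are $M$ roots.} Otherwise, sever $F$ at a point of a gap that
is not a cut, and make this point the root of the part downstream from it. The
hooks upstream from the point decrease and no other hook changes, so $J$
decreases.

(B) \emph{Each root is a centroid of its tree.} Suppose that a tree of length
$b$ has a branch of length $a>b/2$ at its root. Move the root a short distance
into this branch. Hooks change only on the interval traversed, where at
distance $r$ from the old root the value $a-r$ is replaced by the smaller value
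$b-a+r$. So $J$ decreases.

(C) \emph{No cut point is wet before time $\zeta$.} Suppose that $w$ is such a
point. Since arms do not reach leaves before time $\zeta$, the point $w$ is a
node from which some gap, of length $l$, has been detached. Either $w$ is a
root, or it was reached through its inlet before time $\zeta$. In the latter
case \eqref{linear} shows that $h$ is bounded away from zero on the path from
the root to $w$. Move the cut a small distance $\delta$ into the gap. The
contribution of the gap to $J$ changes by
\[
\int_0^\delta\log r\,dr-\int_{l-\delta}^l\log r\,dr=\delta\log\delta+O(\delta),
\]
where the implied constants may now depend on $F$. Outside the gap, hooks can
increase only on the path from the root to $w$, and by at most $\delta$. This
adds at most $O(\delta)$ to $J$. So $J$ decreases for small $\delta$.

\medskip
\emph{Step 2}. By (A) and (C), $f(t)$ is a part of $F$ that contains the $M$
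roots, contains no cut point, and is closed under moving upstream. It is thus a
union of $M$ disjoint trees, which proves (iv) and (v). By (C) every arm has
positive length ahead of it, so (ii) follows from (vii).

If $t_k<\zeta$, the branches ahead of the arms of stage $k$ are disjoint and,
by \eqref{linear}, still have positive length at time $t_k$. Each of them
carries at least one arm in the next stage. This proves (i).

By (B) and (C), a vertex of degree $1$ is not a root. It is therefore a leaf,
and (iii) follows.

Finally, consider a branch of $F$ of length $a$ at a root, and let $r(t)$ be
the length of its dry part. Summing (vii) over the arms in this branch gives
$r'(t)=-r(t)/(\zeta-t)$, so $r(t)=a(1-t/\zeta)$. Every branch at a root thus
has the same fraction $t/\zeta$ of its length wet, and (vi) follows from (B).
\end{proof}

\begin{remark}
In \cite{BP17} the lengths in (vii) are measured in the closure $S_y$ of the
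region flooded from a source $y$, as lengths of components of
$S_y\setminus\{v\}$ not containing $y$, where $v$ is the position of an arm.
The set $S_y$ is the image in $S$ of the tree of $F$ rooted at $y$. Whenever
such a component exists, its length is our $h_j(t)$. If $S$ is a tree and
$M=1$, there are no cuts, and Theorem \ref{structure} and Proposition
\ref{hook} also give \cite[Thm.~4.4 and Prop.~4.8(i)]{BP17}.
\end{remark}

\section{Examples}\label{examples}

If $F$ consists of intervals of lengths $l_i$, each going from a root to a leaf
without branching, then $\Phi(F)=\zeta H(l/\zeta)$. This recovers two of the
computations in \cite[Sec.~5]{BP17}.

\begin{example}
On a circle, a forest with $M$ roots consists of $2M$ such intervals, some of
which may be degenerate. So $\beta^*=\zeta\log(2M)$, the optimal sources are
equally spaced, and all speeds equal $1/(2M)$.
\end{example}

\begin{example}
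Let $S$ be a star with three edges of length $1$, and let $M=2$. An optimal
forest has one cut, at some distance $x$ from the center. By (B), its roots are
the center and the midpoint of the severed interval. Hence
$l=\big(\frac{1-x}2,\frac{1-x}2,x,1,1\big)$, and $H(l/3)$ is largest at
$x=1/3$. The speeds are $\frac19,\frac19,\frac19,\frac13,\frac13$, and
$\beta^*=4\log3$.
\end{example}

\end{document}
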